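\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,palatino}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cube}{\{-1,1\}^n}
\newcommand{\boolfn}{\{-1,1\}^n\to\{-1,1\}}
\newcommand{\ent}{\mathbb{H}}
\newcommand{\ente}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\rdt}{\mathsf{R}^{\oplus}}
\newcommand{\Qcc}{\mathsf{Q}^{*,\mathrm{cc}}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\title{Fourier Entropy Bounds via a Binomial Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the recent theorem of Paraashar and Saurabh~\cite{PS26} that, for every Boolean function $f$ and every fixed $0\le\eps<1$,
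\[
  \ent(\wh f^{\,2})=O\!\left(\log\bigl(1+\|\wh f\|_{1,\eps}\bigr)\right).
\]
Here $\ent(\wh f^{\,2})$ is the Fourier entropy and $\|\wh f\|_{1,\eps}$ is the $\eps$-approximate spectral norm. We write $f$ exactly as the binomial series of $p/\sqrt{1-(1-p^2)}$, where $p$ is a rescaled approximant, and bound the entropy term by term using $\log y\le y$ and Cauchy--Schwarz. The argument needs neither majority amplification nor a partition of the Fourier spectrum.

The same calculation gives their lower bound on quantum communication. We also prove their bound for conical juntas without the Riesz--Thorin theorem.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A Boolean function $f\colon\boolfn$ determines a random subset of $[n]$, which equals $S$ with probability $\wh f(S)^2$. The entropy and the mean size of this set are the \emph{Fourier entropy} and the \emph{total influence} of $f$:
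\[
  \ent(\wh f^{\,2})=\sum_{S\subseteq[n]}\wh f(S)^2\log\frac1{\wh f(S)^2},
  \qquad
  \Inf(f)=\sum_{S\subseteq[n]}|S|\,\wh f(S)^2 .
\]
All logarithms have base two, and $0\log(1/0)$ is read as $0$. Friedgut and Kalai conjectured that the second quantity controls the first.

\begin{conj}[Fourier Entropy-Influence Conjecture~\cite{FK96}]
\label{conj:fei}
The bound $\ent(\wh f^{\,2})=O(\Inf(f))$ holds uniformly over all $n$ and all $f\colon\boolfn$.
\end{conj}

The conjecture has consequences for sharp thresholds and for learning DNF formulas, which are surveyed in~\cite{ACKSW21}. It has also prompted a search for other quantities that bound Fourier entropy. A basic one is the spectral norm, for which Jensen's inequality gives $\ent(\wh f^{\,2})\le2\log\|\wh f\|_1$. Arunachalam, Chakraborty, Kouck\'y, Saurabh, and de Wolf~\cite{ACKSW21} showed that, for \emph{min-entropy}, the spectral norm of a pointwise approximant can take the place of $\|\wh f\|_1$. Paraashar and Saurabh~\cite{PS26} recently proved the corresponding statement for Shannon entropy. The purpose of this note is to simplify the proof of their theorem.

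\subsection{Our results}
\label{sec:our-results}

Up to the values of the constants, all the entropy bounds below are due to~\cite{PS26}. Our contribution is their proofs.

\paragraph{Approximate spectral norm and randomized query complexity.}
The main result, Theorem~\ref{thm:main}, is that every Boolean function satisfies
\begin{equation}
\label{eq:intro-main}
  \ent(\wh f^{\,2})\le5\left(\frac{1+\eps}{1-\eps}\right)^{4}\log\bigl(1+\|\wh f\|_{1,\eps}\bigr)
  \qquad(0\le\eps<1).
\end{equation}
It follows that $\ent(\wh f^{\,2})=O(\rdt(f))$, where $\rdt(f)$ is the randomized parity-query complexity (Theorem~\ref{thm:rdt}).

\paragraph{Conical juntas and one-sided certificates.}
Suppose that $(1-f)/2=\sum_Cw_C\mathbf 1_C$, where $w_C\ge0$ and $C$ is an affine subspace of codimension $k_C$. Theorem~\ref{thm:conical} gives
\[
  \ent(\wh f^{\,2})=O\Bigl(\sum_Cw_Ck_C2^{-k_C}\Bigr).
\]
This includes the bound by one-sided average unambiguous parity-certificate complexity.

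\paragraph{Quantum communication complexity.}
Theorem~\ref{thm:qcc} bounds the entanglement-assisted, bounded-error communication cost of a sign matrix from below by the entropy of its weighted squared singular values. For the XOR matrix of $f$ this entropy is $\ent(\wh f^{\,2})$.

\paragraph{Analytic ingredients.}
The proof of~\eqref{eq:intro-main} rests on reading half the entropy as
\[
  \sum_S|\wh f(S)|\cdot\Bigl(|\wh f(S)|\log\frac1{|\wh f(S)|}\Bigr)
\]
and keeping the bracket fixed. What remains is a seminorm in the first factor, so any series for $f$ can be substituted there and estimated one term at a time. A term costs roughly its $\ell_2$ norm times the logarithm of its spectral norm (Theorem~\ref{thm:series}). In the binomial series for $f=p/|p|$, the $\ell_2$ norms decay geometrically, while the logarithms of the spectral norms grow at most linearly.

\subsection{Prior work}
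\label{sec:prior-work}

Conjecture~\ref{conj:fei} is known for several classes, among them symmetric functions~\cite{OWZ11} and read-once formulas~\cite{CKLS16,OT13}. For general functions, Fourier entropy was bounded by average parity-decision-tree depth in~\cite{CKLS16}, and by the average codimension of a monochromatic affine partition in~\cite{ACKSW21}. The latter paper also proves the min-entropy bound
\[
  \min_S\log\frac1{\wh f(S)^2}\le2\log\frac{\|\wh f\|_{1,\eps}}{1-\eps}.
\]
In communication complexity, lower bounds by the entropy of squared singular values were given by Montanaro and Winter~\cite{MW07} and by Linial and Shraibman~\cite{LS07}. For bounded error, those bounds lose a factor that depends on the size of the matrix. This loss was removed in~\cite{PS26}.

The tools we use are classical. Lebesgue~\cite{Leb98} expanded $|t|$ in powers of $1-t^2$ to prove the Weierstrass approximation theorem. Sherstov~\cite{She13} used the corresponding series for the sign function, which is the one we need, to make polynomials robust to noise. Theorem~\ref{thm:series} and Lemma~\ref{lem:tail} are elementary estimates in the style of the $J$- and $K$-methods of real interpolation~\cite[Chapter~3]{BL76}, although no result of that theory is needed.

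\subsection{Comparison with previous work}
\label{sec:comparison}

The only earlier proof of the main theorem that we know is that of~\cite[Theorems~3.1 and~3.2]{PS26}. It has four steps.
\begin{enumerate}
\item The approximant is composed with majority functions of growing size. This requires a concentration bound for the error and an estimate of the spectral norm of the composition.
\item The Fourier coefficients are sorted into classes, according to the first amplified approximant that matches them to within relative error $1/2$.
\item The weight and the $\ell_1$ mass of each class are estimated, and Jensen's inequality is applied within the class.
\item The entropy of the class weights is bounded by a tail summation and a second use of Jensen's inequality.
\end{enumerate}
Here the first step is replaced by an exact identity, whose terms are products and can be bounded on sight. The other three are replaced by the single display~\eqref{eq:termwise}, which treats all coefficients alike. We keep one idea from~\cite{PS26}: polynomials in the approximant gain accuracy exponentially in their degree, at a cost in log spectral norm that is only linear in the degree.

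For quantum communication, we do not need to repeat the protocol or to use a perturbation inequality for singular values, both of which are done in~\cite{PS26}. For conical juntas, that paper majorizes a Gram matrix, interpolates, and differentiates a moment inequality. We truncate the representation by codimension, much as~\cite{ACKSW21} discards atypical certificates. This is more elementary, but it gives the constant $46$ where the argument of~\cite{PS26} gives $8$.

\paragraph{Organization.}
Section~\ref{sec:prelims} fixes notation. The whole proof of the main theorem consists of Theorems~\ref{thm:series} and~\ref{thm:main} in Section~\ref{sec:series}. Sections~\ref{sec:tail} and~\ref{sec:qcc} treat conical juntas and quantum communication.

\section{Preliminaries}
\label{sec:prelims}

We follow the notation of~\cite{OD14}. For a function $g$ on $\cube$, put
\[
  \wh g(S)=\E_x\Bigl[g(x)\prod_{i\in S}x_i\Bigr],
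\]
where $x$ is uniform. Norms of functions use the uniform probability measure, and norms of vectors such as $\wh g$ use counting measure. Parseval's identity then reads $\|\wh g\|_2=\|g\|_2$. For a finite vector $z$ with $\|z\|_2\le1$ we write
\[
  \ente(z^2)=\sum_i|z_i|^2\log\frac1{|z_i|^2},
\]
so that $\ente(\wh f^{\,2})=\ent(\wh f^{\,2})$ when $f$ is Boolean.

\paragraph{Spectral norm.}
The \emph{spectral norm} of $g$ is $\|\wh g\|_1=\sum_S|\wh g(S)|$. Evaluating and multiplying Fourier expansions shows that
\begin{equation}
\label{eq:algebra}
  \|g\|_\infty\le\|\wh g\|_1
  \qquad\text{and}\qquad
  \|\wh{gh}\|_1\le\|\wh g\|_1\|\wh h\|_1 .
\end{equation}
The \emph{approximate spectral norm} $\|\wh f\|_{1,\eps}$ is the minimum of $\|\wh P\|_1$ over real-valued $P$ with $\|f-P\|_\infty\le\eps$. Allowing complex $P$ changes nothing, since one can pass to the real part.

\paragraph{Affine subspaces and parity trees.}
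An affine subspace $C$ of codimension $k_C$ is obtained by fixing $k_C$ independent parities. Its indicator is a product of $k_C$ factors of the form $(1\pm\prod_{i\in S}x_i)/2$, so it has mean $2^{-k_C}$ and spectral norm $1$. The measure $\rdt(f)$ is the least $d$ for which some distribution over parity-decision trees of depth at most $d$ outputs $f(x)$ with probability at least $2/3$, for every $x$.

\begin{fact}[Binomial series]
\label{fact:binomial}
For $0\le y<1$ we have $(1-y)^{-1/2}=\sum_{k\ge0}c_ky^k$, where $c_k=4^{-k}\binom{2k}{k}\in(0,1]$.
\end{fact}

\section{Series}
\label{sec:series}

\begin{theorem}
\label{thm:series}
Let $z$ be a finite complex vector with $\|z\|_2\le1$, and suppose that $z=\sum_kb_k$ coordinatewise. Then, for any numbers $T_k\ge1$,
\[
  \ente(z^2)\le2\sum_k\left(\|b_k\|_2\log T_k+\frac{\|b_k\|_1}{T_k}\right).
\]
\end{theorem}

\begin{proof}
Taking $y=1/(xT)$ in $\log y\le y$ gives
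\[
  0\le x\log\frac1x\le x\log T+\frac1T
  \qquad(0<x\le1,\ T\ge1),
\]
and this also holds at $x=0$. Since $|z_i|\le\sum_k|b_{k,i}|$, it follows that
\begin{equation}
\label{eq:termwise}
  \frac12\,\ente(z^2)
  \le\sum_k\sum_i|b_{k,i}|\cdot|z_i|\log\frac1{|z_i|}
  \le\sum_k\sum_i|b_{k,i}|\left(|z_i|\log T_k+\frac1{T_k}\right).
\end{equation}
By Cauchy--Schwarz, $\sum_i|b_{k,i}||z_i|\le\|b_k\|_2$.
\end{proof}

We apply this to the binomial series of a Boolean function.

\begin{theorem}
\label{thm:main}
Let $f\colon\boolfn$, let $0\le\eps<1$, and put $\delta=(1-\eps)/(1+\eps)$. Then
\[
  \ent(\wh f^{\,2})\le5\delta^{-4}\log\bigl(1+\|\wh f\|_{1,\eps}\bigr).
\]
\end{theorem}

\begin{proof}
Divide an optimal $\eps$-approximant by $1+\eps$. This gives a function $p$ with $\delta\le fp\le1$ everywhere and $B:=\|\wh p\|_1\le\|\wh f\|_{1,\eps}$. By~\eqref{eq:algebra}, $B\ge\delta$. Since $p$ has the sign of $f$ and $0\le1-p^2\le1-\delta^2$, Fact~\ref{fact:binomial} gives, at every input,
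\begin{equation}
\label{eq:expansion}
  f=\frac{p}{\sqrt{1-(1-p^2)}}=\sum_{k\ge0}g_k,
  \qquad g_k=c_k\,p\,(1-p^2)^k .
\end{equation}
Hence $\wh f=\sum_k\wh{g_k}$. By Parseval's identity and~\eqref{eq:algebra},
\begin{equation}
\label{eq:two-bounds}
  \|\wh{g_k}\|_2\le(1-\delta^2)^k
  \qquad\text{and}\qquad
  \|\wh{g_k}\|_1\le B(1+B^2)^k .
\end{equation}
Theorem~\ref{thm:series} with $T_k=(1+B)^{2k+2}$ now yields
\begin{equation}
\label{eq:sum}
\begin{aligned}
  \ent(\wh f^{\,2})
  &\le4\log(1+B)\sum_{k\ge0}(k+1)(1-\delta^2)^k
     +\sum_{k\ge0}\frac{2B(1+B^2)^k}{(1+B)^{2k+2}}\\
  &=4\delta^{-4}\log(1+B)+1
  \;\le\;5\delta^{-4}\log(1+B).
\end{aligned}
\end{equation}
The last step uses $\log(1+B)\ge\log(1+\delta)\ge\delta\ge\delta^4$.
\end{proof}

This completes the proof of the main theorem. The rest of the section records a refinement and two consequences.

\begin{remark}
The same proof gives $9\delta^{-2}$ in place of $5\delta^{-4}$ if the terms are bounded with more care. We have $c_k^2\le1/(k+1)$, by induction from $c_{k+1}/c_k=(2k+1)/(2k+2)$. Also $(k+1)p^2(1-p^2)^k\le1$, because the left side is a binomial probability. Therefore
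\[
  |g_k|\le\frac{(1-\delta^2)^{k/2}}{k+1}\le\frac{(1-\delta^2/2)^k}{k+1},
\]
and the first sum in~\eqref{eq:sum} can be replaced by $2\delta^{-2}$.
\end{remark}

The bound for randomized queries is deduced as in~\cite{PS26}.

\begin{theorem}
\label{thm:rdt}
Every $f\colon\boolfn$ satisfies $\ent(\wh f^{\,2})=O(\rdt(f))$.
\end{theorem}

\begin{proof}
Let $d=\rdt(f)$. If $d=0$, then $f$ is constant and has entropy zero, so let $d\ge1$. A parity-decision tree of depth at most $d$ computes a signed sum of at most $2^d$ indicators of affine subspaces. The expected output of an optimal randomized tree is thus a $2/3$-approximant of spectral norm at most $2^d$. Apply Theorem~\ref{thm:main}.
\end{proof}

The general statement about sequences of approximants,~\cite[Theorem~3.1]{PS26}, was not needed above. It follows from Theorem~\ref{thm:series} by telescoping, with different constants.

\begin{theorem}
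\label{thm:approximants}
Let $f\colon\cube\to\mathbb C$ have $\|f\|_2\le1$, and put $\lambda_j=CL(j+1)^a$, where $a\ge0$, $C>0$, and $L\ge1$. If for each $j\ge1$ some $P_j$ satisfies $\|f-P_j\|_2^2\le2^{-j}$ and $\|\wh{P_j}\|_1\le2^{\lambda_j}$, then $\ente(\wh f^{\,2})=O_{a,C}(L)$.
\end{theorem}

\begin{proof}
Set $P_0=0$ and $b_j=\wh{P_j}-\wh{P_{j-1}}$. Then $\wh f=\sum_{j\ge1}b_j$, with $\|b_j\|_2\le3\cdot2^{-j/2}$ and $\|b_j\|_1\le2^{1+\lambda_j}$. Theorem~\ref{thm:series} with $T_j=2^{j+\lambda_j}$ gives
\[
  \ente(\wh f^{\,2})\le4+6\sum_{j\ge1}2^{-j/2}(j+\lambda_j)=O_{a,C}(L).\qedhere
\]
\end{proof}

\section{Tail Inequality}
\label{sec:tail}

For conical juntas we use a companion of Theorem~\ref{thm:series} in which the $\ell_2$ norm appears squared.

\begin{lemma}
\label{lem:tail}
For finite real vectors $z,b$ and any $\tau>0$,
\[
  \sum_{i\,:\,|z_i|\le\tau}z_i^2\le\|z-b\|_2^2+2\tau\|b\|_1 .
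\]
\end{lemma}

\begin{proof}
Sum the inequality $z_i^2\le(z_i-b_i)^2+2z_ib_i$ over the indices with $|z_i|\le\tau$.
\end{proof}

\begin{theorem}
\label{thm:conical}
Let $f\colon\boolfn$, and suppose that $h:=(1-f)/2=\sum_Cw_C\mathbf 1_C$, where the $C$ are affine subspaces and $w_C>0$. Put $\alpha=\sum_Cw_Ck_C2^{-k_C}$. Then $\ent(\wh f^{\,2})\le46\alpha$.
\end{theorem}

\begin{proof}
If some $k_C=0$, then $f$ is constant and its entropy is zero. Otherwise
\[
  \mu:=\E[h]=\sum_Cw_C2^{-k_C}\le\alpha .
\]
For an integer $t\ge0$, let $h_t=\sum_{k_C\le t}w_C\mathbf 1_C$. Since $0\le h-h_t\le1$,
\[
  \|h-h_t\|_2^2\le\E[h-h_t]=\sum_{k_C>t}w_C2^{-k_C},
  \qquad
  \|\wh{h_t}\|_1\le\sum_{k_C\le t}w_C .
\]
For $0<x\le1$, at least $\log(1/x)$ integers $t\ge0$ satisfy $x\le2^{-t}$. So Lemma~\ref{lem:tail}, with $z=\wh h$, $b=\wh{h_t}$, and $\tau=2^{-t}$, gives
\begin{align*}
  \frac12\,\ente(\wh h^{\,2})
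  &\le\sum_{t\ge0}\ \sum_{S\,:\,|\wh h(S)|\le2^{-t}}\wh h(S)^2\\
  &\le\sum_{t\ge0}\Bigl(\sum_{k_C>t}w_C2^{-k_C}+2^{1-t}\sum_{k_C\le t}w_C\Bigr)
  =\alpha+4\mu\le5\alpha .
\end{align*}
For $S\ne\emptyset$ we have $\wh f(S)^2=4\wh h(S)^2$, so these sets contribute at most $4\ente(\wh h^{\,2})\le40\alpha$ to $\ent(\wh f^{\,2})$. With $y=\wh f(\emptyset)^2=(1-2\mu)^2$, the empty set contributes
\[
  y\log\frac1y\le(1-y)\log e\le4\mu\log e\le6\alpha.\qedhere
\]
\end{proof}

The theorem applies equally to $-f$, which has the same entropy. Taking unit weights on an affine partition of $f^{-1}(-1)$ or of $f^{-1}(1)$ gives the bound by one-sided average unambiguous parity-certificate complexity.

\section{Application to Quantum Communication Complexity}
\label{sec:qcc}

Let $M\in\{-1,1\}^{X\times Y}$, with $X$ and $Y$ finite. We write $\Qcc_\eps(M)$ for the number of qubits that Alice and Bob must exchange, given arbitrary prior entanglement, so that Bob outputs $M_{xy}$ with error at most $\eps$ on every input. Given probability vectors $u$ on $X$ and $v$ on $Y$, let $D_u$ and $D_v$ be the diagonal matrices with entries $\sqrt{u_x}$ and $\sqrt{v_y}$. The vector $\sigma$ of singular values of $D_uMD_v$ has $\|\sigma\|_2=1$, and we put $H_{u,v}(M)=\ente(\sigma^2)$.

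\begin{theorem}
\label{thm:qcc}
For all $M,u,v$ as above and all $0\le\eps<1/2$,
\[
  \Qcc_\eps(M)\ge\frac{(1-2\eps)^4}{15}\,H_{u,v}(M).
\]
\end{theorem}

The role of the spectral norm is now played by the factorization norm
\[
  \gamma_2(G)=\inf_{G=UV^{\mathsf T}}\ \max_x\|U_x\|_2\,\max_y\|V_y\|_2,
\]
where $U_x$ and $V_y$ denote rows. This norm is at least $\|G\|_{\max}:=\max_{x,y}|G_{xy}|$, and it equals $1$ on the all-ones matrix $J$. Tensoring rows shows that it is submultiplicative under the entrywise product. We use one published fact about protocols.

\begin{lemma}[{Linial and Shraibman~\cite[Lemma~10]{LS07}}]
\label{lem:ls}
The matrix $P$ of acceptance probabilities of an entanglement-assisted protocol that exchanges $q$ qubits satisfies $\gamma_2(P)\le2^q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:qcc}]
Let $q=\Qcc_\eps(M)$. If $q=0$, then Bob's output distribution does not depend on $x$, so $M$ has rank one and $H_{u,v}(M)=0$. Assume $q\ge1$, and let $N=2P-J$ be the matrix of expected outputs of an optimal protocol. With $\delta=1-2\eps$ and $B=\gamma_2(N)$, correctness and Lemma~\ref{lem:ls} give
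\[
  \delta\le M_{xy}N_{xy}\le1,
  \qquad
  \delta\le B\le2^{q+1}+1 .
\]
Applying~\eqref{eq:expansion} to each entry of $N$, we obtain $M=\sum_{k\ge0}G_k$ with
\[
  \|G_k\|_{\max}\le(1-\delta^2)^k,
  \qquad
  \gamma_2(G_k)\le B(1+B^2)^k .
\]

Fix a singular value decomposition $D_uMD_v=\sum_i\sigma_i\ell_ir_i^{\mathsf T}$. Define a linear map $\Phi$ from matrices to vectors by $\Phi(G)_i=\ell_i^{\mathsf T}D_uGD_vr_i$, so that $\Phi(M)=\sigma$. The matrices $\ell_ir_i^{\mathsf T}$ are orthonormal in the Frobenius inner product, and hence
\[
  \|\Phi(G)\|_2\le\|D_uGD_v\|_{\mathrm F}\le\|G\|_{\max}.
\]
If $G=UV^{\mathsf T}$, then the inequalities of Cauchy--Schwarz and Bessel give
\begin{align*}
  \|\Phi(G)\|_1
  &\le\sum_i\|U^{\mathsf T}D_u\ell_i\|_2\,\|V^{\mathsf T}D_vr_i\|_2\\
  &\le\|D_uU\|_{\mathrm F}\,\|D_vV\|_{\mathrm F}
  \le\max_x\|U_x\|_2\,\max_y\|V_y\|_2 .
\end{align*}
Thus $\|\Phi(G)\|_1\le\gamma_2(G)$. The terms of $\sigma=\sum_k\Phi(G_k)$ therefore obey the two bounds in~\eqref{eq:two-bounds}, and the calculation~\eqref{eq:sum} yields
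\[
  H_{u,v}(M)\le5\delta^{-4}\log(1+B)\le5\delta^{-4}(q+2)\le15\delta^{-4}q.\qedhere
\]
\end{proof}

For the XOR matrix $M_f(x,y)=f(x_1y_1,\dots,x_ny_n)$ with uniform $u$ and $v$, the matrix $D_uM_fD_v$ is symmetric and has eigenvalues $\wh f(S)$. In this case Theorem~\ref{thm:qcc} reads $\Qcc_\eps(M_f)=\Omega_\eps(\ent(\wh f^{\,2}))$.

\paragraph{AI statement.}
The proofs and the text of this note were produced by an AI model.

\end{document}
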